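\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\ddim}{\dim_{\mathrm{diag}}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathfrak{G}}

\title{Exotic diagonals whose intermediate sub-\texorpdfstring{$\Cs$}{C*}-algebras are all AF}
\author{Claude}
\date{Autonomous unpublished manuscript}

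\begin{document}

\begin{abstract}
By a theorem of Archbold and Kumjian, the intermediate sub-$\Cs$-algebras of an AF-diagonal are AF. We show that the converse fails in every AF algebra that is not of type~I: such an algebra has $\Cs$-diagonals of every diagonal dimension, finite or infinite, all of whose intermediate sub-$\Cs$-algebras are AF. An explicit example comes from the action of the Grigorchuk group on its profinite completion, whose crossed product turns out to be the CAR algebra. The gap between the theorem and its converse is explained by a Burnside problem for the Weyl group of the diagonal.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent An AF algebra comes with preferred coordinates. If it is written as a limit of finite-dimensional algebras along maps that preserve the normalizers of the diagonal matrices, then the diagonal matrices generate a $\Cs$-diagonal \cite{SV,Kum}, called an \emph{AF-diagonal}. Problem~XLVII of \cite{STW} asks for an abstract criterion that recognizes AF-diagonals among the Cartan subalgebras with Cantor spectrum.

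Two tests have been used to tell a diagonal $(D\subset A)$ from an AF-diagonal. The older one looks at the $\Cs$-algebras $B$ with $D\subset B\subset A$. Let us call the diagonal \emph{hereditarily AF} if all of them are AF. Archbold and Kumjian proved that AF-diagonals in UHF algebras are hereditarily AF \cite{AK}. The second test is the \emph{diagonal dimension} of Li, Liao and Winter, which vanishes exactly for AF-diagonals \cite[Theorem~4.1]{LLW}. Kopsacheilis recently connected the two \cite[Theorem~A]{Kop}. For separable $D$ with totally disconnected spectrum, his theorem gives
\[
\sup_{D\subset B\subset A}\dim_{\mathrm{nuc}}B\ \le\ \ddim(D\subset A),\tag{$*$}
\]
and the case of dimension zero is the Archbold--Kumjian theorem for arbitrary AF algebras.

Kopsacheilis and Winter constructed Cantor spectrum diagonals of every dimension in the CAR algebra $M_{2^\infty}$ \cite{KW}. Their examples of positive dimension fail both tests, and the first of them was shown to be exotic by exhibiting an intermediate algebra that is not AF. This suggests a converse to the Archbold--Kumjian theorem, which would be a criterion of the desired kind. More generally, one may hope to bound the right side of $(*)$ in terms of the left. Our main result shows that neither is possible.

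\begin{theoremi}\label{A}
Let $A$ be a separable AF algebra that is not of type~I, and let $n\in\{1,2,\dots,\infty\}$. There is a $\Cs$-diagonal $(D\subset A)$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item every $\Cs$-algebra $B$ with $D\subset B\subset A$ is AF,
\item $\ddim(D\subset A)=n$,
\item there are finite-dimensional subalgebras $F_1\subset F_2\subset\cdots$ with dense union in $A$ such that $D\cap F_m$ is a masa in $F_m$ for all $m$, and $\bigcup_m(D\cap F_m)$ is dense in $D$.
\end{enumerate}
If $A$ is unital and simple, then $D$ has Cantor spectrum.
\end{theoremi}

Part (iii) rules out a second candidate criterion. The condition on normalizers cannot be dropped from the definition of an AF-diagonal, even if the limit is known to be a hereditarily AF diagonal of dimension one. An elementary argument shows that the hypothesis on $A$ is also necessary.

\begin{corollaryi}\label{B}
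For a separable AF algebra $A$, every hereditarily AF diagonal in $A$ is an AF-diagonal if and only if $A$ is of type~I.
\end{corollaryi}

The diagonals in Theorem~\ref{A} are built by induction. In infinite dimension there is also an example that involves no choices.

\begin{theoremi}\label{C}
Let $\GG$ be the first Grigorchuk group, acting by translation on its profinite completion $\widehat\GG$. Then
\[
C(\widehat\GG)\rtimes\GG\cong M_{2^\infty},
\]
and the diagonal $C(\widehat\GG)$ is hereditarily AF and has infinite diagonal dimension.
\end{theoremi}

There is a reason why a torsion group appears. The \emph{Weyl group} of a unital diagonal is its group of unitary normalizers modulo the unitaries of $D$. For a hereditarily AF diagonal this group is \emph{periodic}, that is, all its elements have finite order (Proposition~\ref{prop:necessary}). We prove that periodicity is also sufficient under two hypotheses, stated in Definition~\ref{def:main}. The first is an equicontinuity condition. The second is a version of the finite dynamical complexity of Guentner, Willett and Yu \cite{GWY2}. Both hold for AF-diagonals.

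\begin{theoremi}\label{D}
Let $(D\subset A)$ be the diagonal of a second countable, principal, ample groupoid with compact unit space, and assume that the groupoid is isometric and of finite complexity. Then $(D\subset A)$ is hereditarily AF if and only if its Weyl group is periodic. It is an AF-diagonal if and only if its Weyl group is locally finite.
\end{theoremi}

Let us describe the proofs. In \cite{AK,Kop} an intermediate algebra is approximated using subhomogeneous algebras that contain $D$. For Theorem~\ref{D} we use instead the algebras generated by $D$ and finitely many normalizers, which in the isometric case are fields of simple algebras over a totally disconnected space. Periodicity kills the first homology of each fibre, and a Mayer--Vietoris argument then kills the higher homology. The spectral sequence of Proietti and Yamashita \cite{PY} and classification show that the fibres are UHF algebras or matrix algebras.

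For Theorem~\ref{A} we enlarge the tail equivalence relation of a Bratteli diagram by letting $n$ commuting free groups act along a subdiagram. The action is given by wreath recursions, as for self-similar groups \cite{Nek}, but the recursion changes with the level. At odd levels we force given elements to have finite order, by an argument of Olshanskii and Osin \cite{OO} that rests on the theorem of Baumslag and Pride \cite{BP}. At even levels we move the two generators of each free group to opposite points of a long circle. The circles give finite complexity and the upper bound on the dimension. They also leave room for Berg's technique \cite{Berg}, which identifies the ambient algebra with $A$. This identification and parts (ii) and (iii) need no classification beyond Elliott's theorem for AF algebras.

Crossed products like the one in Theorem~\ref{C} were studied by Orfanos \cite{Orf} and Carri\'on \cite{Car}, and their homology by Scarparo \cite{Sca}. The characterization of AF relations by local finiteness is due to Matui in the minimal case \cite{Mat1}. Steinberg recently characterized AF groupoids by the vanishing of homology with arbitrary coefficients \cite{Ste}. Our examples show that the vanishing of integral homology does not suffice, even when it is required of all open subgroupoids with the same unit space.

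\section{Preliminaries}

\noindent A \emph{$\Cs$-diagonal} $(D\subset A)$ is a regular masa that is the range of a faithful conditional expectation $\Phi$ and whose pure states extend uniquely to $A$. One writes $\ddim(D\subset A)\le d$ if $\mathrm{id}_A$ is a point-norm limit of maps
\[
A\xrightarrow{\ \psi\ }F^{(0)}\oplus\dots\oplus F^{(d)}\xrightarrow{\ \varphi\ }A
\]
of the following kind \cite{LLW}. Each $F^{(c)}$ is finite-dimensional with a chosen masa. The map $\psi$ is completely positive and contractive (c.p.c.) and sends $D$ into the sum of these masas. Each $\varphi|_{F^{(c)}}$ is c.p.c.\ order zero and sends normalizers of the masa to normalizers of $D$.

By a \emph{relation} on $X$ we mean a second countable, principal, ample groupoid $R$ with compact Hausdorff unit space $X$. We regard its arrows as pairs of points. A \emph{subrelation} is an open subgroupoid containing $X$, and \emph{bisections} are always compact and open. We write $\Cs(R)$ for the reduced $\Cs$-algebra, in which $C(X)$ is a diagonal. The Weyl group of this diagonal is the group $[[R]]$ of bisections with source and range $X$. A relation is \emph{AF} if its compactly generated subrelations are compact, which happens exactly when its diagonal is an AF-diagonal. In the algebra of a compact relation, finitely many locally constant functions always lie in a unital finite-dimensional subalgebra whose matrix units are indicator functions of bisections (see \cite[Section~III.1]{Ren} and \cite{Mat2}).

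\begin{lemma}\label{lem:finite}
In a compactly generated relation, the points with finite orbit form an open invariant set. If all orbits are finite, then the relation is compact.
\end{lemma}

\begin{proof}
Let $L=L^{-1}\supset X$ be a compact open generating set. The number of arrows in $L^m$ with source $x$ is a locally constant function of $x$. So the sets $\{x:L^mx=L^{m+1}x\}$ are clopen, and they increase to the set of points with finite orbit. If they cover $X$, then one of them equals $X$, and the relation equals $L^m$.
\end{proof}

The \emph{dynamic asymptotic dimension} $\dad(R)$ is at most $d$ if for every compact $L\subset R$ there is an open cover $U_0,\dots,U_d$ of $X$ such that, for each $c$, the arrows of $L$ with both ends in $U_c$ generate a relatively compact subgroupoid \cite{GWY1}.

The homology $H_k(R)$ is that of the complex $C_c(R^{(k)},\ZZ)$, where $R^{(k)}$ is the space of tuples $(x_0,\dots,x_k)$ of equivalent points. We call $R$ \emph{acyclic} if $H_k(R)=0$ for all $k\ge1$. AF relations are acyclic. If $U,V$ are bisections with $s(U)=r(V)$, then $1_{UV}$ is homologous to $1_U+1_V$, and consequently $1_{U^{-1}}$ is homologous to $-1_U$. See \cite{Mat2} for these facts.

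A relation is amenable exactly when its $\Cs$-algebra is nuclear. Amenability passes to subrelations and to restrictions to closed invariant sets. We will use the following results.

\begin{theorem}\label{thm:cited}
Let $R$ be a relation on $X$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\dim_{\mathrm{nuc}}\Cs(R)\le\dad(R)\le\ddim(C(X)\subset\Cs(R))$, by \cite[Theorem~8.6]{GWY1} and \cite[Theorem~E]{LLW}.
\item If $R$ is amenable, then every $\Cs$-algebra between $C(X)$ and $\Cs(R)$ equals $\Cs(S)$ for a subrelation $S$ \cite[Theorem~4.5]{BEFPR}.
\item If $R$ is amenable, then there is a convergent spectral sequence $H_p(R;K_q(\mathbb C))\Rightarrow K_{p+q}(\Cs(R))$ \cite[Theorem~A]{PY}. In particular, if $R$ is also acyclic, then $K_1(\Cs(R))=0$ and the canonical map $H_0(R)\to K_0(\Cs(R))$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:UHF}
Let $R$ be a minimal, amenable, acyclic relation on an infinite space. Suppose that $R$ has a unique invariant probability measure $\mu$, and that $\mu$ induces an embedding $H_0(R)\to\mathbb Q$. If $\Cs(R)$ has finite nuclear dimension, then it is the UHF algebra with pointed $K_0$-group $(\mu(H_0(R)),1)$.
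\end{lemma}

\begin{proof}
The algebra is simple, unital and infinite-dimensional, it has a unique trace, and it satisfies the UCT \cite{Tu}. It is $\mathcal Z$-stable \cite{Win}, so the trace determines the order on $K_0$ \cite{Ror}. The group $\mu(H_0(R))$ is not cyclic, since $\mu$ has no atoms. By Theorem~\ref{thm:cited}(iii) the Elliott invariant is that of the stated UHF algebra. This invariant classifies unital, simple, separable, infinite-dimensional UCT algebras of finite nuclear dimension \cite[Corollary~D]{TWW}.
\end{proof}

Lower bounds for the dimension will come from a standard argument in coarse geometry.

\begin{lemma}\label{lem:hex}
Let $R$ be a relation on $X$. Suppose there are a compact set $L\subset R$ and an injection $\mathbb N^d\to X$ that sends points at $\ell^\infty$-distance one to points joined by an arrow of $L$. Then $\ddim(C(X)\subset\Cs(R))\ge d$.
\end{lemma}

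\begin{proof}
The orbits of a relatively compact subgroupoid have bounded size. So if $\dad(R)<d$, then $\mathbb N^d$ has a coloring with $d$ colors whose monochromatic $\ell^\infty$-connected sets have bounded size. By the Hex theorem \cite{Gale}, however, every coloring of $\{1,\dots,r\}^d$ with $d$ colors has a monochromatic connected set joining two opposite faces. Hence $\dad(R)\ge d$, and Theorem~\ref{thm:cited}(i) applies.
\end{proof}

\section{Periodic Weyl groups and AF intermediate subalgebras}

\noindent This section proves Theorem~\ref{D}. The necessity of periodicity holds for all unital diagonals.

\begin{proposition}\label{prop:necessary}
The Weyl group of a unital, hereditarily AF diagonal $(C(X)\subset A)$ is periodic.
\end{proposition}

\begin{proof}
The Weyl group acts faithfully on $X$. Suppose that a unitary normalizer $u$ induces a homeomorphism $\sigma$ of infinite order. The fixed sets of the powers of $\sigma$ are open, because the Weyl groupoid is principal and \'etale. By compactness they do not cover $X$, so $\sigma$ has an infinite minimal set $Y$.

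Put $B=\Cs(C(X),u)$. The ideal $J=\overline{C_0(X\setminus Y)B}$ is proper, since $\Phi(J)\subset C_0(X\setminus Y)$. Thus $B/J$ is a nonzero quotient of the simple algebra $C(Y)\rtimes_\sigma\ZZ$, and is isomorphic to it. This algebra has nonzero $K_1$ by the Pimsner--Voiculescu sequence, so $B$ is not AF.
\end{proof}

\begin{definition}\label{def:main}
Let $R$ be a relation on $X$.
\begin{enumerate}[label=(\roman*)]
\item $R$ is \emph{periodic} if the group $[[R]]$ is periodic.
\item $R$ is \emph{isometric} if there is a refining sequence $(\mathcal P_j)$ of finite clopen partitions of $X$, whose members (the \emph{cells}) form a basis of the topology, with the following property. For each bisection $U$ and all large $j$, the source of $U$ is a union of cells of $\mathcal P_j$, and $U$ maps each of them onto a cell of $\mathcal P_j$.
\item $R$ has \emph{complexity} $0$ if it is AF. It has complexity at most $d\ge1$ if for each compact $L\subset R$ there are a clopen partition $X=X_1\sqcup X_2$ and subrelations $R_1,R_2$ of complexity at most $d-1$ such that every arrow of $L$ with source in $X_c$ lies in $R_c$.
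\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:permanence}
The class of isometric periodic relations of complexity at most $d$ is closed under passing to subrelations and under restriction to closed invariant sets. A relation of complexity at most $d$ satisfies $\dad(R)<2^d$, and in particular is amenable.
\end{lemma}

\begin{proof}
AF relations are closed under both operations by Lemma~\ref{lem:finite}. The same follows for complexity at most $d$ by induction, on intersecting or restricting $R_1$ and $R_2$. Subrelations clearly inherit the other two properties.

Let $Z$ be closed and invariant. Every bisection of $R|_Z$ is a finite disjoint union of restrictions of bisections of $R$, so $R|_Z$ is isometric for the traces of the partitions $\mathcal P_j$. For large $j$, an element of $[[R|_Z]]$ permutes the nonempty traces of cells by restrictions of bisections of $R$ that map cells onto cells. These bisections, together with the identity on the remaining cells, form an element of $[[R]]$. Hence $R|_Z$ is periodic.

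For the last claim, apply the induction hypothesis in $R_c$ to the arrows of $L$ with source in $X_c$, and intersect the resulting $2^{d-1}$ open sets with $X_c$. Amenability follows from Theorem~\ref{thm:cited}(i).
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $R$ is isometric and periodic, then $H_1(R)=0$. If $R$ also has finite complexity, then it is acyclic.
\end{proposition}

\begin{proof}
A $1$-cycle is homologous to a sum $\sum_p1_{U_p}$, where each bisection $U_p$ maps a cell of one fixed partition $\mathcal P_j$ onto a cell. Regard the $U_p$ as the edges of a directed graph on $\mathcal P_j$. The cycle condition says that each vertex has equal in- and out-degree, so the edges split into closed walks. Multiplying along each walk, we reduce to cycles $1_U$ where $U$ maps a cell onto itself. Such a $U$ has finite order, so it generates a compact subrelation, in which $1_U$ is a boundary.

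We prove the second claim by induction on the complexity, the AF case being known. Let $z$ be a $k$-cycle with $k\ge2$. Let $L$ be the compact set of arrows from $x_0$ to $x_p$, where $(x_0,\dots,x_k)$ runs over the support of $z$. Choose $X_c$ and $R_c$ for $L$, and write $z=z_1+z_2$ according to whether $x_0\in X_1$ or $x_0\in X_2$. Then $z_c$ is a chain of $R_c$, so $\partial z_1=-\partial z_2$ is a $(k-1)$-cycle of $R_1\cap R_2$. By Lemma~\ref{lem:permanence} and induction, $R_1$, $R_2$ and $R_1\cap R_2$ are acyclic. Thus $\partial z_1=\partial y$ for a chain $y$ of $R_1\cap R_2$. Now $z_1-y$ and $z_2+y$ are cycles of $R_1$ and $R_2$, hence boundaries, and their sum is $z$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $S$ be a compactly generated isometric relation on $X$. Each $x\in X$ lies in a minimal set $Z$ that is the intersection of a decreasing sequence of clopen invariant sets. The relation $S|_Z$ has a unique invariant probability measure, and this measure induces an embedding $H_0(S|_Z)\to\mathbb Q$.
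\end{lemma}

\begin{proof}
Fix finitely many generating bisections. For large $j$ they map cells of $\mathcal P_j$ onto cells, and so define a graph on $\mathcal P_j$. Let $W_j$ be the union of the cells in the component of the cell of $x$, and let $r_j$ be the number of these cells. The sets $W_j$ are clopen, invariant and decreasing. Every orbit in $W_j$ meets each of its cells, so $Z=\bigcap_jW_j$ is minimal.

Any two cells of $W_j$ are matched by a product of generators and their inverses. So each contains exactly $r_{j+1}/r_j$ cells of $W_{j+1}$, and their traces on $Z$ have the same class $e_j\in H_0(S|_Z)$. Giving each of these traces mass $1/r_j$ therefore defines the unique invariant probability measure. The group $H_0(S|_Z)$ is the increasing union of the groups $\ZZ e_j$, and the measure sends $e_j$ to $1/r_j$.
\end{proof}

\begin{proposition}\label{prop:fibres}
Let $R$ be an amenable isometric relation. Suppose that $\Cs(S|_Z)$ is AF for every compactly generated subrelation $S$ and every infinite minimal set $Z$ of $S$. Then the diagonal of $R$ is hereditarily AF.
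\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cited}(ii), each intermediate algebra is the closure of an increasing union of algebras $\Cs(S)$ with $S$ compactly generated. It suffices to show that these are AF. Fix a finite set $\mathcal F\subset\Cs(S)$ and $\varepsilon>0$.

For $x\in X$ take $Z=\bigcap_jW_j$ as in Lemma~\ref{lem:minimal}. The projections $1_{W_j}$ are central in $\Cs(S)$, and by amenability $\Cs(S|_Z)=\varinjlim 1_{W_j}\Cs(S)$. This algebra is AF: by assumption if $Z$ is infinite, and because it is a matrix algebra if $Z$ is finite. Since finite-dimensional $\Cs$-algebras are semiprojective, for large $j$ the set $1_{W_j}\mathcal F$ lies within $\varepsilon$ of a finite-dimensional subalgebra of $1_{W_j}\Cs(S)$.

Cover $X$ by finitely many clopen invariant sets obtained in this way, and make them disjoint. The direct sum of the corresponding cut-downs is a finite-dimensional subalgebra of $\Cs(S)$ that contains $\mathcal F$ up to $\varepsilon$. So $\Cs(S)$ is AF by Bratteli's local criterion \cite{Bra}.
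\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $R$ be isometric, periodic and of finite complexity. Let $S$ and $Z$ be as in Proposition~\ref{prop:fibres}. By Lemma~\ref{lem:permanence} and Proposition~\ref{prop:acyclic}, the relation $S|_Z$ is acyclic and has finite dynamic asymptotic dimension. By Theorem~\ref{thm:cited}(i) and Lemmas~\ref{lem:minimal} and~\ref{lem:UHF}, its algebra is UHF. So the diagonal of $R$ is hereditarily AF. The converse is Proposition~\ref{prop:necessary}.

For the last statement, a compact set of non-unit arrows is covered by finitely many bisections with disjoint source and range. So every compactly generated subrelation lies in one generated by finitely many involutions in $[[R]]$. If $[[R]]$ is locally finite, such a subrelation has finite orbits, and $R$ is AF by Lemma~\ref{lem:finite}. Conversely, if $R$ is AF, then finitely many elements of $[[R]]$ are permutation matrices in a common finite-dimensional algebra, and generate a finite group.
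\end{proof}

\section{Periodic relations on the path space of a Bratteli diagram}\label{sec:construction}

\noindent Let $\FF$ be the free group on $a$ and $t$, with word length $|\cdot|$. A \emph{recursion} is a finite $\FF$-set $Q$ together with elements $g|_q\in\FF$, called \emph{sections}, such that
\[
(gh)|_q=g|_{hq}\,h|_q,\qquad g,h\in\FF,\ q\in Q.
\]
A recursion may be prescribed freely on $a$ and $t$. We call it \emph{recurrent} if $Q$ is transitive and $g\mapsto g|_q$ maps the stabilizer of each $q$ onto $\FF$.

We use two kinds of recursion. For a power of two $k\ge8$, the \emph{circle of length $k$} is $Q=\ZZ/k$ with
\begin{equation}\label{eq:circle}
tq=q+1,\quad t|_q=1,\qquad aq=q,\quad a|_q=\begin{cases}t,&q=0,\\ a,&q=k/2,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
It is recurrent, since $t^qat^{-q}$ and $t^{q-k/2}at^{k/2-q}$ fix $q$ and have sections $t$ and $a$ there. Reading a word one letter at a time shows that
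\begin{equation}\label{eq:cyclic}
\dist(q,k/2)>|g|\ \Rightarrow\ g|_q\in\langle t\rangle,\qquad \dist(q,0)>|g|\ \Rightarrow\ g|_q\in\langle a\rangle.
\end{equation}

The second kind comes from the next lemma. Its proof is the argument of \cite{OO} combined with that of \cite{BP}. We include it to keep track of the index.

\begin{lemma}\label{lem:kill}
For each finite set $T\subset\FF$ there is a recurrent recursion $Q$, with $|Q|$ a power of two, such that $g^m|_q=1$ whenever $g\in T$, $m\in\ZZ$ and $g^mq=q$.
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty and $1\notin T$. As $\FF$ is residually a finite $2$-group, there is a normal subgroup $\Delta$ whose index $d$ is a power of two, and modulo which each $g\in T$ has order $m_g\ge2|T|$. Let $N\subset\Delta$ be the normal closure in $\FF$ of the elements $g^{m_g}$. The group $\Delta$ is free of rank $d+1$, and the conjugates of $g^{m_g}$ in $\FF$ form at most $d/m_g$ conjugacy classes of $\Delta$. So $\Delta/N$ has a presentation with $d+1$ generators and at most $d/2$ relators.

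In particular $\Delta/N$ maps onto $\ZZ$. After a change of free basis, the generators are $s,b_1,\dots,b_d$ and each relator has exponent sum zero in $s$. For some $\ell$, all relators are then words in the elements $b_{p,q}=s^qb_ps^{-q}$ with $|q|\le\ell$. Let $k$ be a large power of two, and let $\Delta'\subset\Delta$ consist of the elements whose exponent sum in $s$ is divisible by $k$. By the Reidemeister--Schreier theorem, the quotient of $\Delta'/N$ by the normal closure of $s^k$ has generators $b_{p,q}$ with $q\in\ZZ/k$, and its relators are the cyclic shifts of the given ones.

Now kill the generators for which $q$ lies in one of two opposite arcs of length $2\ell$. Two arcs remain, each of length $r=k/2-2\ell$, and no relator involves both. The resulting group is a free product of two groups, each with $dr$ generators and at most $(d/2)(r+2\ell)$ relators. For large $k$ both factors map onto $\ZZ$. We obtain a surjection $\phi\colon\Delta'\to\FF$ that kills $N$.

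Put $Q=\FF/\Delta'$, choose a transversal $\tau$, and set $g|_q=\phi(\tau(gq)^{-1}g\,\tau(q))$. This recursion is recurrent. If $g\in T$ and $g^mq=q$, then $g^m\in\Delta$. So $m_g$ divides $m$, and $\tau(q)^{-1}g^m\tau(q)\in N$.
\end{proof}

Given recursions $Q_0,Q_1,\dots$, each set of words $Q_{i,j}=Q_i\times\dots\times Q_{j-1}$ is a recursion under the rules
\begin{equation}\label{eq:words}
g(qw)=(gq)(g|_q\,w),\qquad g|_{qw}=(g|_q)|_w.
\end{equation}
Here $Q_{i,i}$ consists of the empty word, at which the section of $g$ is $g$. We choose the recursions inductively. Once $Q_0,\dots,Q_{j-1}$ are chosen, let $T_j$ be the finite set of all $g^m|_w$ with
\[
i\le j,\qquad |g|\le j,\qquad w\in Q_{i,j},\qquad 1\le m\le|Q_{i,j}|.
\]
If $j$ is odd, let $Q_j$ be given by Lemma~\ref{lem:kill} for $T_j$. If $j$ is even, let $Q_j$ be a circle of length $k_j\ge j\cdot\max_{h\in T_j}|h|$.

\begin{lemma}\label{lem:tower}
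Each $Q_{i,j}$ is transitive. For $i\ge0$ and $g\in\FF$ the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For all large $j$, if $w\in Q_{i,j}$ and $g^mw=w$, then $g^m|_w=1$.
\item For all large even $j$ and all $w\in Q_{i,j}$, the section $g|_w$ has length at most $k_j/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transitivity follows from recurrence by induction on $j-i$, and (ii) holds by the choice of $k_j$. For (i), take an odd $j\ge\max(i,|g|)$ and suppose that $g^m$ fixes $wq$, where $w\in Q_{i,j}$ and $q\in Q_j$. Let $m_0$ be the length of the $g$-cycle through $w$, and put $h=g^{m_0}|_w\in T_j$. Then $g^m|_w=h^{m/m_0}$ fixes $q$, so $g^m|_{wq}=1$. The claim for longer words follows.
\end{proof}

Fix $n\in\{1,2,\dots,\infty\}$ and a unital separable AF algebra $A$ that is not of type~I. Put
\[
n_i=\min(n,i+1),\qquad \Gamma_i=\FF^{n_i},\qquad E_i=Q_i^{\,n_i},
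\]
and embed $\Gamma_i$ in $\Gamma_{i+1}$ as the first $n_i$ coordinates.

\begin{lemma}
The algebra $A$ has a Bratteli diagram with a single vertex $v_0$ at level $0$ and with vertices $v_i$ at level $i$ such that there are at least $|E_i|$ edges from $v_i$ to $v_{i+1}$.
\end{lemma}

\begin{proof}
Some nonzero quotient of $A$ has no nonzero abelian hereditary subalgebra. In a diagram for $A$, consider the subdiagram of this quotient, and let $v$ be one of its vertices. If $v$ were joined to each later vertex of the subdiagram by at most one path, then a minimal projection at $v$ would cut down the quotient to an abelian algebra. So $v$ is joined to a later vertex of the subdiagram by at least two paths. Iterate this and telescope.
\end{proof}

We identify $E_i$ with a set of edges from $v_i$ to $v_{i+1}$. For $A=M_{2^\infty}$ these can be taken to be all the edges. Let $X_v$ be the space of infinite paths starting at a vertex $v$, and put $X=X_{v_0}$. We write $x_j$ for the edge of a path $x$ between levels $j$ and $j+1$.

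Put $\Gamma_v=\Gamma_i$ if $v=v_i$, and let $\Gamma_v$ be trivial for all other vertices. For $g\in\Gamma_v$ and an edge $e$ starting at $v$, define $ge$ and $g|_e$ coordinatewise if $e$ lies in some $E_i$. Otherwise put $ge=e$ and $g|_e=1$. By \eqref{eq:words} this defines an action of $\Gamma_v$ on finite and infinite paths starting at $v$. Sections along a path that contains an edge outside $\bigcup_iE_i$ are trivial. So Lemma~\ref{lem:tower}(i), applied in each coordinate, shows that for each $g\in\Gamma_v$ and all sufficiently long finite paths $w$,
\begin{equation}\label{eq:key}
g^mw=w\quad\Longrightarrow\quad g^m|_w=1.
\end{equation}
In particular, every $g\in\Gamma_v$ acts on $X_v$ with finite order.

For paths $\mu,\nu$ from $v_0$ to the same vertex $v$, and for $g\in\Gamma_v$, let $[\mu,g,\nu]$ be the set of germs of the map $\nu x\mapsto\mu(gx)$, $x\in X_v$. Its \emph{level} is the level of $v$. We have
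\begin{equation}\label{eq:refine}
[\mu,g,\nu]=\bigsqcup_e\,[\mu(ge),\,g|_e,\,\nu e].
\end{equation}
So the union $R$ of all these sets is an ample groupoid of germs. The sets of level $i$ make up an open subgroupoid $R_i$, and $R$ is the increasing union of the $R_i$. The sets $[\mu,1,\nu]$ make up the tail equivalence relation.

\begin{proposition}\label{prop:hereditary}
The groupoid $R$ is an isometric periodic relation, and $R_i$ has complexity at most $n_i$. The diagonal of $R$ is hereditarily AF.
\end{proposition}

\begin{proof}
If a germ in $[\mu,g,\nu]$ has source and range $\nu x$, then $\mu=\nu$ and $gx=x$. By \eqref{eq:key}, $g$ acts trivially near $x$. So $R$ is principal. By \eqref{eq:refine} and compactness, every bisection is a finite disjoint union of sets $[\mu,g,\nu]$ of any large level. Hence $R$ is isometric for the partitions into cylinder sets. Some power of a given element of $[[R]]$ is a disjoint union of sets $[\mu,g,\mu]$, and each of these has finite order. Hence $R$ is periodic.

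Fix $i$. A \emph{condition} is a triple $(\ell,j,c)$ with $\ell\le n_i$, $j\ge i$ and $c\in\{a,t\}$. Let $v$ be a vertex of level $i$. A pair $(g,x)\in\Gamma_v\times X_v$ satisfies the condition if the section of $g$ along the part of $x$ up to level $j+1$ has its $\ell$-th coordinate in $\langle c\rangle$. Trivial sections satisfy every condition. For a set $\mathcal C$ of conditions with distinct values of $\ell$, let $R(\mathcal C)$ consist of the germs of $[\mu,g,\nu]$ at $\nu x$, where the level is $i$ and $(g,x)$ satisfies all conditions in $\mathcal C$. This is a subrelation, and $R(\emptyset)=R_i$. We show by downward induction on $|\mathcal C|$ that it has complexity at most $n_i-|\mathcal C|$.

Suppose that $|\mathcal C|=n_i$. By Lemma~\ref{lem:finite} it suffices to show that all orbits are finite. If $x$ has an edge outside $\bigcup_jE_j$, then its whole $\Gamma_v$-orbit is finite. Otherwise, for $(\ell,j,c)\in\mathcal C$, the $\ell$-th coordinate sequence of $gx$ beyond level $j+1$ is obtained from that of $x$ by a power of $c$. Since $c$ acts with finite order, there are only finitely many possibilities for $gx$.

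Suppose next that $\ell\le n_i$ does not occur in $\mathcal C$, and let $L\subset R(\mathcal C)$ be compact. Finitely many group elements $g$ suffice to represent the arrows of $L$ by pairs satisfying $\mathcal C$. By Lemma~\ref{lem:tower}(ii) there is an even $j$ such that the $\ell$-th coordinates of their sections at level $j$ have length at most $k_j/8$. Let $X_1$ be the set of paths $x\in X$ for which $x_j\in E_j$ and the $\ell$-th coordinate of $x_j$ is within $k_j/4$ of $0$. Let $X_2$ be its complement. By \eqref{eq:cyclic}, the arrows of $L$ with source in $X_1$ lie in $R(\mathcal C\cup\{(\ell,j,t)\})$, and those with source in $X_2$ lie in $R(\mathcal C\cup\{(\ell,j,a)\})$. This completes the induction.

By Theorem~\ref{D}, the diagonal of each $R_i$ is hereditarily AF. So $\Cs(S)=\overline{\bigcup_i\Cs(S\cap R_i)}$ is AF for every subrelation $S$ of $R$. In particular $R$ is amenable, and Theorem~\ref{thm:cited}(ii) finishes the proof.
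\end{proof}

\section{Hereditarily AF diagonals exist in every dimension}

\noindent We keep the notation of Section~\ref{sec:construction}. It remains to identify $\Cs(R)$ and to compute the dimension. Let $A_J$ be the span of the functions $1_{[\mu,1,\nu]}$ of level $J$, and let $D_J\subset A_J$ be its canonical masa. Then $\overline{\bigcup_JA_J}\cong A$ and $\overline{\bigcup_JD_J}=C(X)$.

The idea of the next proof is that $a$ and $t$ can each be conjugated into $A_J$, by two different unitaries of finite order. On a circle they sit far apart, so we can pass slowly from one conjugation to the other.

\begin{proposition}\label{prop:berg}
Let $\mathcal F\subset\Cs(R)$ be finite and let $\varepsilon>0$. For all large $J$ there is a unitary $U\in\Cs(R)$ that commutes with $D_J$ and satisfies $\dist(UbU^*,A_J)<\varepsilon$ for all $b\in\mathcal F$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal F$ consists of functions $1_{[\mu,g,\nu]}$ of one level $i$. Choose an even $j\ge i$ with $4\pi n_i/j<\varepsilon$ such that Lemma~\ref{lem:tower}(ii) holds for all coordinates of these $g$, and put $k=k_j$. Let $J>j+1$ be so large that Lemma~\ref{lem:tower}(i) holds for $a$ and $t$ acting on $Q_{j+1,J}$.

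For $c\in\{a,t\}$, pick a word $w_0$ in each $c$-cycle of $Q_{j+1,J}$ and set $\gamma_c(c^mw_0)=(c^m|_{w_0})^{-1}$. This is well defined by the choice of $J$, and
\begin{equation}\label{eq:gauge}
\gamma_c(cw)\,c|_w=\gamma_c(w),\qquad w\in Q_{j+1,J}.
\end{equation}

The corner of $\Cs(R)$ given by the paths through $v_J$ is a matrix algebra over a unital $\Cs$-algebra $B$. In it we have $1_{[\lambda',h,\lambda]}=e_{\lambda'\lambda}\otimes\rho(h)$ for a unitary representation $\rho$ of $\Gamma_J$ in $B$. Let $\rho_\ell$ be the restriction of $\rho$ to the $\ell$-th copy of $\FF$. Each unitary $y=\rho(h)$ has finite order. So its principal powers $y^\theta$ lie in $\Cs(y)$ and satisfy $\|y^\theta-y^{\theta'}\|\le\pi|\theta-\theta'|$.

For $q\in\ZZ/k$ put $\theta(q)=1-\frac4k\dist(q,\{0,k/2\})$. Put $c(q)=t$ if $\dist(q,0)\le k/4$, and $c(q)=a$ otherwise. For $\ell\le n_i$ define
\[
u_\ell(qw)=\rho_\ell\big(\gamma_{c(q)}(w)\big)^{\theta(q)},\qquad qw\in Q_{j,J}.
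\]
We claim that
\begin{equation}\label{eq:almost}
\|u_\ell(hz)\,\rho_\ell(h|_z)-u_\ell(z)\|\le 4\pi|h|/k,\qquad h\in\FF,\ z\in Q_{j,J}.
\end{equation}
For $h=a$ the left side vanishes by \eqref{eq:circle} and \eqref{eq:gauge}. For $h=t$ the section is trivial, $\theta$ changes by $4/k$, and $c(q)$ can change only at a step that begins or ends at a zero of $\theta$. The general case follows from the cocycle identity for sections.

Call a path $\lambda$ from $v_0$ of length $J$ \emph{special} if its edges from level $j$ onwards lie in $E_j,\dots,E_{J-1}$. For such a path let $z_\ell(\lambda)\in Q_{j,J}$ be the word formed by the $\ell$-th coordinates of these edges, and put $u(\lambda)=\prod_{\ell\le n_i}u_\ell(z_\ell(\lambda))$. Let $U$ equal $e_{\lambda\lambda}\otimes u(\lambda)$ on the cylinder of each special $\lambda$, and $1$ on the remaining cylinders. It commutes with $D_J$.

Write $b=1_{[\mu,g,\nu]}\in\mathcal F$ as a sum of functions $1_{[\lambda',h,\lambda]}$ of level $J$. In each term, $\lambda$ is special if and only if $\lambda'$ is. If neither is, then $h=1$ and the term is unchanged by $U$. Otherwise let $g'$ be the section of $g$ at level $j$ along $\lambda$. Then $z_\ell(\lambda')=g'_\ell z_\ell(\lambda)$ and $h_\ell=g'_\ell|_{z_\ell(\lambda)}$ for $\ell\le n_i$, the other coordinates of $h$ are trivial, and $|g'_\ell|\le k/j$. The $\rho_\ell$ have commuting ranges, so \eqref{eq:almost} gives
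\[
\|u(\lambda')\rho(h)u(\lambda)^*-1\|\le4\pi n_i/j<\varepsilon.
\]
The terms have orthogonal sources and orthogonal ranges. Hence $UbU^*$ is within $\varepsilon$ of $\sum1_{[\lambda',1,\lambda]}\in A_J$.
\end{proof}

\begin{corollary}\label{cor:ambient}
We have $\Cs(R)\cong A$, and the diagonal of $R$ has property \textup{(iii)} of Theorem~\ref{A}.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:berg}, the algebra $\Cs(R)$ is AF and every projection over it is equivalent to one over some $A_J$, and hence to a diagonal matrix over $D_J$. Suppose two such diagonal projections $p,q$ are equivalent through a partial isometry $y$ over $\Cs(R)$. Apply the proposition to the entries of $y$, with $J$ large. Then $UyU^*$ still has source $p$ and range $q$, and is close to a matrix over $A_J$. So $p$ and $q$ are equivalent over $A_J$. Thus the inclusion $\overline{\bigcup_JA_J}\subset\Cs(R)$ induces an isomorphism of pointed ordered $K_0$-groups, and $\Cs(R)\cong A$ by Elliott's theorem \cite{Ell}.

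Let $(b_m)$ be a dense sequence in $\Cs(R)$. Inductively choose algebras $B_m=U_m^*A_{J_m}U_m$, with $J_m$ increasing and $U_m$ commuting with $D_{J_m}$, so that $D_{J_m}$ is a masa in $B_m$. We require that $B_m$ contains $b_1,\dots,b_m$ up to $1/m$, and that there is a unital embedding $\iota_m\colon B_m\to B_{m+1}$ which fixes $D_{J_m}$ and satisfies $\|\iota_m(b)-b\|\le2^{-m}\|b\|$. To get $\iota_m$, take matrix units $e_{pq}$ for each summand of $B_m$ with $e_{pp}\in D_{J_m}$. Choose $B_{m+1}$ to contain elements $y_p$ very close to $e_{p1}$, and send $e_{p1}$ to the partial isometry in the polar decomposition of $e_{pp}y_pe_{11}$.

As $m'\to\infty$, the maps $\iota_{m'}\circ\dots\circ\iota_m$ converge to an embedding of $B_m$. It fixes $D_{J_m}$ and is within $2^{1-m}$ of the inclusion. The images $F_m$ of these embeddings increase and have dense union. Since $D_{J_m}$ is a masa in $F_m$, it equals $C(X)\cap F_m$.
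\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\ddim(C(X)\subset\Cs(R))=n$.
\end{proposition}

\begin{proof}
Let $d\le n$ be finite and choose $i$ with $n_i\ge d$. Since $\FF$ is transitive on each $Q_{i,j}$, its orbits in $\prod_{j\ge i}Q_j$ are infinite. By K\H onig's lemma there are distinct points $y_0,y_1,\dots$ with $y_{r+1}\in\{a^{\pm1},t^{\pm1}\}y_r$. Fix a path to $v_i$, and continue it along $E_i,E_{i+1},\dots$ so that the first $d$ coordinate sequences are $y_{r_1},\dots,y_{r_d}$ and the others are fixed. This defines an injection $\mathbb N^d\to X$ as in Lemma~\ref{lem:hex}. So the dimension is at least $n$.

For the upper bound let $n$ be finite. We follow the method of \cite[Section~8]{GWY1}. The torus $(\mathbb R/\ZZ)^n$, with the sup metric, has covering dimension $n$. So it carries Lipschitz functions $f_0,\dots,f_n\ge0$ with $\sum_cf_c^2=1$ such that each $f_c$ is supported in a finite union of disjoint closed sets of diameter less than $1/8$. We call these sets the \emph{pieces} of $f_c$.

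Let $\mathcal F$ be a finite set of functions $1_{[\mu,g,\nu]}$, and let $j$ be large and even. View $E_j=(\ZZ/k_j)^n$ as a subset of the torus, and define $h_c\in C(X)$ by $h_c(x)=f_c(x_j)$ if $x_j\in E_j$. At all other points put $h_0=1$ and $h_1=\dots=h_n=0$. By Lemma~\ref{lem:tower}(ii), an arrow in the support of $b\in\mathcal F$ moves $x_j\in E_j$ by at most $1/j$, and it fixes $x_j$ if $x_j\notin E_j$. Therefore $\sum_ch_cbh_c\to b$ as $j\to\infty$.

Let $S_c$ be the subrelation generated by the supports of the functions $h_cbh_c$, $b\in\mathcal F$. We claim that its orbits are finite for large $j$. If $x_j\notin E_j$, then the generators do not change $x$ beyond level $j+1$. If $x_j$ lies in a piece of $f_c$, then the generators keep it in that piece. By \eqref{eq:cyclic}, their sections at level $j+1$ lie in a group $\langle c_1\rangle\times\dots\times\langle c_n\rangle$, where $c_\ell\in\{a,t\}$ depends only on the piece. This group acts through a finite quotient. All other points have trivial orbits. So the claim holds, and $S_c$ is compact by Lemma~\ref{lem:finite}.

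The functions $h_cbh_c$ thus lie in a unital finite-dimensional algebra $F^{(c)}$ whose matrix units $e^{(r)}_{pq}$ are indicator functions of bisections. Pick a point $\xi_r$ in the support of $e^{(r)}_{11}$ and define
\[
\Psi_c(b)=\sum_{r,p,q}\Phi\big(e^{(r)}_{1p}\,b\,e^{(r)}_{q1}\big)(\xi_r)\,e^{(r)}_{pq},\qquad b\in\Cs(R).
\]
This is a conditional expectation onto $F^{(c)}$, and it maps $C(X)$ into the diagonal matrices. Put $\psi(b)=\bigoplus_c\Psi_c(h_cbh_c)$, and let $\varphi$ be the sum of the $n+1$ inclusions $F^{(c)}\subset\Cs(R)$. These inclusions preserve normalizers, and $\varphi\psi(b)=\sum_ch_cbh_c$ for $b\in\mathcal F$. Since $\|\varphi\psi\|\le n+1$ and the functions $1_{[\mu,g,\nu]}$ span a dense subspace, the dimension is at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For unital $A$, combine Proposition~\ref{prop:hereditary}, Corollary~\ref{cor:ambient} and Proposition~\ref{prop:dimension}. If $A$ is also simple, then the path space $X$ is a Cantor set.

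For nonunital $A$, apply the unital case to get $A^\sim\cong\Cs(R)$. The character with kernel $A$ corresponds to a point $x\in X$ with trivial orbit, and $A$ is the algebra of $R|_{X\setminus\{x\}}$. So $D=C_0(X\setminus\{x\})$ is a diagonal in $A$. Each intermediate algebra is an ideal in an AF algebra, diagonal dimension is unchanged by unitization \cite[Theorem~3.1(iv)]{LLW}, and the algebras $F_m\cap A$ give (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
One direction is Theorem~\ref{A}. For the other, let $A$ be of type~I and let $(D\subset A)$ be hereditarily AF. After unitizing, we may assume that $A$ is unital. Since $D$ is AF, the pair comes from a twist over a relation $R$ \cite{Kum}. Suppose that a compactly generated subrelation $S$ is not compact. By Lemma~\ref{lem:finite} it has an infinite minimal set $Z$. The twisted algebra of $S|_Z$ is then a simple, unital, infinite-dimensional quotient of a subalgebra of $A$, which is impossible. So $R$ is AF. The twist comes from a continuous cocycle, as $R$ is totally disconnected, and such cocycles on AF relations are coboundaries \cite[Section~III.1]{Ren}. Hence $(D\subset A)$ is an AF-diagonal.
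\end{proof}

\section{The Grigorchuk group and the CAR algebra}

\noindent The first Grigorchuk group $\GG=\langle\mathsf a,\mathsf b,\mathsf c,\mathsf d\rangle$ is an infinite, amenable, residually finite $2$-group acting on the binary tree. We need three further facts. The first two are in \cite[Chapter~VIII]{dlH}, and the third is due to Grigorchuk and Wilson \cite{GW}.
\begin{enumerate}[label=(G\arabic*)]
\item Recording the permutation of level $N$ and the sections at that level embeds $\GG$ with finite index in $W_N=\GG^{2^N}\rtimes\mathrm{Sym}(2^N)$.
\item For each $g\in\GG$ and all large $N$, the sections of $g$ at level $N$ lie in $\mathcal N=\{1,\mathsf a,\mathsf b,\mathsf c,\mathsf d\}$. The sets $\{1,\mathsf a\}$ and $\{1,\mathsf b,\mathsf c,\mathsf d\}$ are subgroups, and $\mathsf{ba},\mathsf{ca},\mathsf{da}\notin\mathcal N$.
\item Every finitely generated subgroup of $\GG$ is closed in the profinite topology. If it is infinite, then it has a subgroup of finite index that is isomorphic to a subgroup of finite index in $\GG$.
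\end{enumerate}

For a finitely generated residually finite group $\Lambda$, let $R(\Lambda)$ be the transformation groupoid of its translation action on $\widehat\Lambda$. This relation is minimal and compactly generated, and it is isometric for the partitions into cosets of open normal subgroups. Let $\Lambda_0\subset\Lambda$ have finite index and left transversal $T$. Then $\widehat\Lambda=\bigsqcup_{\tau\in T}\tau\widehat{\Lambda_0}$, which gives
\begin{equation}\label{eq:index}
R(\Lambda)\cong(T\times T)\times R(\Lambda_0).
\end{equation}
In particular, the inclusion of $R(\Lambda_0)$ and the projection onto it induce isomorphisms in homology \cite[Section~3]{Mat2}.

\begin{proposition}\label{prop:grig}
The relation $R(\GG)$ is acyclic, and Haar measure identifies $H_0(R(\GG))$ with $\ZZ[\frac12]$.
\end{proposition}

\begin{proof}
The claim on $H_0$ follows from the proof of Lemma~\ref{lem:minimal}, since the finite quotients of $\GG$ are $2$-groups of unbounded order. Some power of a given element of $[[R(\GG)]]$ preserves each coset of an open normal subgroup, and acts on it by a single element of $\GG$. So $R(\GG)$ is periodic, and $H_1(R(\GG))=0$ by Proposition~\ref{prop:acyclic}.

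Let $S_1$ and $S_2$ be the compact subrelations given by the two finite subgroups in (G2). Let $Y$ be the simplicial space with $Y_k=S_1^{(k)}\cup S_2^{(k)}$, and let $H_*(Y)$ be the homology of the complex $C_c(Y_k,\ZZ)$. The intersection $S_1\cap S_2$ is the unit space. By the Mayer--Vietoris sequence, $H_k(Y)=0$ for $k\ge2$, and $H_1(Y)$ embeds in $C(\widehat\GG,\ZZ)$. Also $H_0(Y)=H_0(R(\GG))$, because the two subgroups generate $\GG$. All these groups are torsion-free. By the Eilenberg--Zilber and K\"unneth theorems, the homology of a Cartesian power $Y^r$ is spanned by cross products. In positive degree each of these has a factor from $H_1(Y)$, which maps to zero in $H_1(R(\GG))$. Therefore
\begin{equation}\label{eq:zero}
H_k(Y^r)\longrightarrow H_k(R(\GG)^r)\quad\text{is zero for all }k,r\ge1.
\end{equation}

Now let $z$ be a $k$-cycle of $R(\GG)$ with $k\ge1$. There is a finite subset of $\GG$ such that any two entries of a tuple in the support of $z$ differ by one of its elements. By (G2), choose $N$ such that all sections of these elements at level $N$ lie in $\mathcal N$. Push $z$ forward along
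\[
R(\GG)\longrightarrow R(W_N)\longrightarrow R(\GG^{2^N})=R(\GG)^{2^N},
\]
where the second map is the projection for the transversal $\mathrm{Sym}(2^N)$. Both maps are isomorphisms on homology, by (G1) and \eqref{eq:index}. An arrow given by $g$ is sent to an arrow given by a permutation of the tuple of sections of $g$. So in each of the $2^N$ coordinates, the entries of a tuple in the support of the image of $z$ differ pairwise by elements of $\mathcal N$. By (G2) and freeness of the action, they lie in one orbit of $S_1$ or in one orbit of $S_2$. Thus the image of $z$ is a cycle of $Y^{2^N}$, and it is a boundary in $R(\GG)^{2^N}$ by \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Carri\'on proved that the crossed product of an amenable residually finite group acting on a completion along a separating chain of finite-index normal subgroups has tracial rank zero \cite{Car}. Such an algebra is simple, nuclear and satisfies the UCT, so by Lin's classification \cite{Lin} it is an AH algebra of bounded dimension, and has finite nuclear dimension. Lemma~\ref{lem:UHF} and Proposition~\ref{prop:grig} now give $C(\widehat\GG)\rtimes\GG\cong M_{2^\infty}$.

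Let $S$ be a compactly generated subrelation of $R(\GG)$ and let $Z$ be an infinite minimal set of $S$. We may take the generators of $S$ to be restrictions of elements of $\GG$ to cosets of one open normal subgroup. They form a finite graph on the set of cosets. Let $P$ be a coset that meets $Z$. The products along closed walks at $P$ form a finitely generated subgroup $\Lambda\subset\GG$, and $S|_P$ is the transformation groupoid of $\Lambda$ acting on $P$. Hence $Z\cap P$ is a coset of the closure $\overline\Lambda$, and $\Cs(S|_Z)$ is a matrix algebra over $C(\overline\Lambda)\rtimes\Lambda$. In particular $\Lambda$ is infinite.

Subgroups of finite index in $\Lambda$ are finitely generated, so they are profinitely closed in $\GG$ by (G3). It follows that $\overline\Lambda=\widehat\Lambda$. By (G3) and \eqref{eq:index}, the algebra $\Cs(S|_Z)$ is stably isomorphic to $\Cs(R(\GG))\cong M_{2^\infty}$, and so it is AF. By Proposition~\ref{prop:fibres} the diagonal is hereditarily AF.

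Finally, by (G1) the group $\GG$ contains a direct product of $d$ infinite finitely generated groups, for every $d$. A product of geodesic rays in their Cayley graphs satisfies the hypothesis of Lemma~\ref{lem:hex}. So the diagonal dimension is infinite.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:hex} shows that $\dad(R(\GG))=\infty$, so finite complexity is not necessary for a diagonal to be hereditarily AF. We do not know how far the two hypotheses of Theorem~\ref{D} can be weakened, and we have no dynamical description of all hereditarily AF diagonals.
\end{remark}

\end{document}
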